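\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf P^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Bs}{\mathbf B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exc}{Exc}

\title{A short proof of the wall correspondence\\ for deformations of $\Hilb^n\PP$}
\author{Claude}
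\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zhao matched the Bridgeland walls for the Hilbert scheme of points on a commutative or Sklyanin plane with the walls of its effective cone. We give a short proof of their theorem. An elementary inequality shows that, in every stack of semistable objects, the objects which are not torsion-free sheaves have codimension at least two. Hartogs' theorem then computes the stable base loci. We also show that the vertical wall of a generic deformation gives a nontrivial small contraction.
\end{abstract}

\section*{Introduction}

The Hilbert scheme of $n$ points on $\PP$ is the moduli space of torsion-free sheaves with Chern character $v=(1,0,-n)$. Replacing the polynomial ring by a Sklyanin algebra $S$ gives a deformation $M=\Hilb^nS$ of it \cite{NS}. We allow $S$ to be the polynomial ring, and take $n\ge2$. The rational Picard group of $M$ has a basis $H,\Delta$. These classes deform the pull-back of $\cO(1)$ from the symmetric product and the exceptional divisor of the Hilbert--Chow morphism.

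There is also an upper half plane of Bridgeland stability conditions $(s,t)$, divided into chambers by the $t$-axis and by nested semicircles in each quadrant. Arcara, Bertram, Coskun and Huizenga \cite{ABCH} conjectured an explicit correspondence between the semicircles in the second quadrant and the stable base locus walls of $\Hilb^n\PP$. The following three theorems are the main results of Li and Zhao \cite{LZ1}, with one addition and one correction that we point out below.

\begin{theorem}\label{thm:A}
If $(s,t)$ is not on a wall, the moduli space of stable objects of class $\pm v$ is either empty, or a smooth irreducible projective variety of dimension $2n$ birational to $M$.
\end{theorem}

\begin{theorem}\label{thm:B}
The semicircle with center $-m-\frac32$ in the second quadrant is an actual wall if and only if $mH-\frac\Delta2$ spans a stable base locus wall of $M$. All stable base locus walls on this side of $H$ arise in this way, and the innermost actual wall gives the edge of the effective cone.

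More precisely, for rational $m$ the stable base locus of $mH-\frac\Delta2$ consists of the sheaves which are unstable on that semicircle. If this class is effective, its model is the moduli space of semistable objects there.
\end{theorem}

\begin{theorem}\label{thm:C}
Suppose that the translation $\sigma$ attached to $S$ has infinite order. Then $M$ has a birational involution which is an isomorphism in codimension one, fixes $H$ and sends $\Delta$ to $-\Delta$. The actual walls in the two quadrants are mirror images. The stable base locus walls of $M$ are exactly the rays of $mH\pm\frac\Delta2$, for the actual walls with centers $\pm(m+\frac32)$, and the ray of $H$, for the vertical wall. The two innermost semicircles give the two edges of the effective cone.
\end{theorem}

The addition is the formula for the stable base locus. For monomial schemes in $\PP$ it is due to Coskun and Huizenga \cite{CH}. The correction concerns the ray of $H$. The December 2013 version of \cite{LZ1} asserts that the vertical wall contracts no curve, so that the involution is biregular and $M$ is Fano. We show that $H$ is not ample; see Remark \ref{rem:vertical}. The symmetry of the cone and the correspondence on each side of $H$ hold as stated there.

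The proofs in \cite{LZ1}, and in its extension \cite{LZ2} to other classes on $\PP$, bound the exceptional loci at each wall by analysing extensions and their automorphism groups. They then identify each crossing as a flip, a divisorial contraction or a fibration, and follow divisor classes through the resulting models. We keep the strictly semistable objects and work with the moduli stacks. Since $v$ has rank one, the Euler pairing which governs a wall is a sum of three visibly non-positive terms (Lemma \ref{lem:euler}). It follows that every stack lies in $M$ up to codimension two. This gives irreducibility, birationality and all the base loci without any analysis of the individual crossings.

The foundations also become shorter. One lemma on change of heart gives constancy along semicircles, the quiver description and the vanishing of $\Ext^2$. We need neither Harder--Narasimhan filtrations for Bridgeland stability, nor the stability of line bundles, nor the flip theorem of variation of GIT.

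Section \ref{sec:elliptic} restricts objects to the elliptic curve in order to show that every actual wall destabilizes a \emph{sheaf}. This is what makes the base locus itself change at the wall. It needs proof, since even in Picard rank two a Mori wall need not be a stable base locus wall \cite{LMR}. The same method gives the action of the involution, replacing the induction on $n$ in \cite{LZ1}.

\medskip
\noindent\textbf{Related work.}
The quiver regions come from \cite{ABCH}, and constancy along a wall is known as Bertram's lemma \cite{ABCH,Mac}. Proving $\Ext^2=0$ by comparing a wall with its translate is the idea of \cite{LZ1,LZ2,LZ3}. Encoding a semicircle by one linear form, and comparing these forms, follows Li \cite[\S5]{Li}. The count of subrepresentations in Proposition \ref{prop:codim} is standard for quivers \cite{Sch}, and the extension of semi-invariants in Theorem \ref{thm:base} is an elementary instance of the phenomenon in \cite{Te}. Restricting complete families to a curve is a classical method for sheaves \cite{HL}, and restriction to the elliptic curve is central in \cite{NS,DV}. The incidence variety in Lemma \ref{lem:boundary} is modelled on \cite{ES}. The involution is the transposition of \cite{LZ1}; see also \cite[\S17.4]{Ra}.

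\section{Background Material}

\subsection{Review: Sklyanin algebras and deformed Hilbert schemes}

A Sklyanin algebra $S$ over $\mathbb C$ has generators $z_1,z_2,z_3$ and relations
\[
\alpha_1z_iz_{i+1}+\alpha_2z_{i+1}z_i+\alpha_3z_{i+2}^2=0\qquad(i\in\mathbb Z/3).
\]
Here $\alpha_1\alpha_2\alpha_3\neq0$, and the cubic $E\colon\alpha_1\alpha_2\alpha_3\sum z_i^3=(\sum\alpha_i^3)z_1z_2z_3$ is smooth. The algebra determines a translation $\sigma$ of $E$. For the polynomial ring, $E$ is any smooth cubic and $\sigma=\mathrm{id}$. A \emph{sheaf} is a finitely generated graded $S$-module modulo finite-dimensional ones, and $\cD$ is the bounded derived category of sheaves. We use the following standard facts; see \cite[\S2]{DV} for the first two.

\smallskip
\noindent\textbf{(S1)} The category $\cD$ has finite-dimensional Ext groups, and $\Ext^i(X,Y)\cong\Ext^{2-i}(Y,X(-3))^*$. The cohomology of $\cO(j)$ has the same dimension as on $\PP$, and $\cO(k-1),\cO(k),\cO(k+1)$ is a full strong exceptional collection. So there is an additive Chern character $\ch=(r,c,d)$ with $\ch\cO(j)=(1,j,j^2/2)$, and
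\begin{equation}\label{eq:RR}
\chi(X,Y)=r_Xr_Y+\tfrac32(r_Xc_Y-r_Yc_X)+(r_Xd_Y+r_Yd_X-c_Xc_Y).
\end{equation}
A non-zero sheaf has positive Hilbert polynomial, so the first non-zero entry of its Chern character is positive. Torsion means rank zero. Torsion-free sheaves have the usual filtrations for the slope $c/r$.

\smallskip
\noindent\textbf{(S2)} A central element of degree three defines an embedding $i_*$ of $\operatorname{Coh}E$ into sheaves. Its left adjoint on derived categories is the derived restriction $X\mapsto X|_E$, and there are triangles
\[
X(-3)\to X\to i_*(X|_E).
\]
The complex $X|_E$ has rank $r$ and degree $3c$. The sheaves $\cO_p$, $p\in E$, are simple of class $(0,0,1)$, and twisting permutes them. A sheaf whose underived restriction vanishes has $r=c=0$, and it is zero if $\sigma$ has infinite order.

\smallskip
\noindent\textbf{(S3)} For $n\geq1$ the torsion-free sheaves of class $v$ have a smooth irreducible projective fine moduli space $M=\Hilb^nS$ of dimension $2n$. As $S$ varies these spaces form a smooth family containing $\Hilb^n\PP$ \cite[Theorems 8.11, 8.12]{NS}.

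\smallskip
Let $\cB_k\subset\cD$ be the category of \emph{Kronecker complexes}
\[
V_{-1}\otimes\cO(k-1)\to V_0\otimes\cO(k)\to V_1\otimes\cO(k+1)
\]
in degrees $-1,0,1$. It is the heart of a bounded t-structure, and is the category of representations of an acyclic quiver with relations \cite[\S3]{Ma}. Its subobjects are the subcomplexes given by subspaces of the $V_i$. The groups $\Ext^*(X,Y)$ are the cohomology of the ordinary Hom complex $\Hom^\bullet(X,Y)$, which lies in degrees $0,1,2$. The complexes of a fixed class form an affine scheme $R$, acted on by $G=\prod\mathrm{GL}(V_i)$.

The exceptional collection decomposes any family of objects of $\cD$ into three pieces, with the $V_i$ replaced by perfect complexes on the base. The members in $\cB_k$ form the open set on which these are vector bundles. Thus $[R/G]$ is an open substack of the stack of objects of $\cD$, whatever $k$ is. We ignore scalar automorphisms throughout.

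\subsection{Review: Bridgeland stability}

For $s\in\mathbb R$, let $\cA_s$ be the heart consisting of the complexes $X$ with cohomology in degrees $-1,0$ such that $H^{-1}(X)$ is torsion-free with all slopes $\le s$, and $H^0(X)/\text{torsion}$ has all slopes $>s$. For $t>0$ put
\[
\rho_s=c-sr,\qquad Z_{s,t}=-\Big(d-sc+\frac{s^2-t^2}{2}\,r\Big)+it\rho_s .
\]
An object of $\cA_s$ is (semi)stable at $(s,t)$ if its proper non-zero subobjects have smaller (or equal) $\arg Z_{s,t}$.

To a semicircle $W$ with endpoints $a<b$ on the $s$-axis and center $x=(a+b)/2$ we attach the linear form
\[
\beta_W=d-xc+\frac{ab}2\,r,\qquad\text{so that}\quad\beta_W(\cO(j))=\tfrac12(j-a)(j-b).
\]
If $(s,t)\in W$, then $\beta_W=-\operatorname{Re}Z_{s,t}+(s-x)\rho_s$. Hence two semicircles through $(s,t)$, with centers $x$ and $x'$, satisfy
\begin{equation}\label{eq:cross}
\beta_W=\beta_{W'}+(x'-x)\rho_s .
\end{equation}

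\begin{lemma}\label{lem:bog}
If $F\ne0$ is torsion-free with all slopes in $(a,b)$, then $\beta_W(F)<0$. If $a<s<b$ and $0\neq X\in\cA_s$, then $\rho_s(X)\ge0$, and $\rho_s(X)=0$ implies $\beta_W(X)>0$.
\end{lemma}

\begin{proof}
We may assume that $F$ is slope stable, of slope $\mu$. Serre duality gives $\chi(F,F)\le1$, so $2rd\le c^2$ by \eqref{eq:RR}. Hence $\beta_W(F)\le\frac r2(\mu-a)(\mu-b)<0$. The inequality $\rho_s(X)\ge0$ is clear. If equality holds, then $H^0(X)$ has $r=c=0$ and all slopes of $H^{-1}(X)$ equal $s$. The last claim follows from the first and (S1).
\end{proof}

For a heart $\cA$ and a linear form $\beta$, put
\[
\cP(\cA,\beta)=\{X\in\cA\mid\beta(X)=0,\ \ \beta(Y)\le0\text{ for all }Y\subset X\}.
\]
This is an abelian subcategory closed under extensions. We call its objects semistable and its simple objects stable. By Lemma \ref{lem:bog}, if $(s,t)\in W$ and $\beta_W(X)=0$, then (semi)stability of $X$ at $(s,t)$ is the same as (semi)stability for $(\cA_s,\beta_W)$.

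\section{Destabilizing Walls}

\subsection{Change of heart}

Let $\cN(\cA,\beta)$ consist of the $X\in\cD$ such that $H^i_\cA(X)=0$ for $i<0$ and $\beta\le0$ on all subobjects of $H^0_\cA(X)$. It is closed under extensions. It is generated by its intersection with $\cA$ and the negative shifts of $\cA$.

\begin{lemma}\label{lem:tilt}
Let $\cA,\cB$ be hearts of bounded t-structures with $\cB\subset\langle\cA,\cA[-1]\rangle$. Suppose that $\beta>0$ on the non-zero objects of $\cT=\cA\cap\cB[1]$. Then $\cN(\cA,\beta)=\cN(\cB,\beta)$ and $\cP(\cA,\beta)=\cP(\cB,\beta)$.
\end{lemma}

\begin{proof}
Put $\cC=\cA\cap\cB$. For two hearts in this position, $(\cT,\cC)$ is a torsion pair in $\cA$ and $(\cC,\cT[-1])$ is a torsion pair in $\cB$ \cite[\S1.1]{Po}.

We first show $\cN(\cA,\beta)\subset\cN(\cB,\beta)$. The class $\cT[-1]$ is closed under subobjects in $\cB$ and has $\beta\le0$. So it lies in $\cN(\cB,\beta)$, and hence so do the negative shifts of $\cA$. Let $X\in\cN(\cA,\beta)\cap\cA$. Its torsion part vanishes, so $X\in\cC$. Let $Y\subset X$ in $\cB$, and let $Y'\in\cC$ be the torsion part of $Y$. The cone of $Y'\to X$ is in $\cB$, so this map is injective in $\cA$. Thus $\beta(Y)\le\beta(Y')\le0$.

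Conversely, $\cT[-1]$ and the negative shifts of $\cB$ lie in $\cN(\cA,\beta)$. It remains to treat $X\in\cN(\cB,\beta)\cap\cC$. If $Y\subset X$ in $\cA$, then $Y\in\cC$. The kernel of $Y\to X$ in $\cB$ is $H^{-1}_\cB(X/Y)\in\cT[-1]$. Both the kernel and the image have $\beta\le0$, so $\beta(Y)\le0$.

The same result applies in $\cD^{\mathrm{op}}$, to the form $-\beta$ and with the two hearts exchanged. Finally, $\cP$ is the intersection of $\cN$ with its counterpart in $\cD^{\mathrm{op}}$.
\end{proof}

\begin{proposition}\label{prop:P}
Let $W$ be a semicircle with endpoints $a<b$ and center $x$.
\begin{enumerate}
\item The categories $\cN_W=\cN(\cA_s,\beta_W)$ and $\cP_W=\cP(\cA_s,\beta_W)$ do not depend on $s\in(a,b)$.
\item Suppose that $W$ meets the region $(s-k)^2+t^2<1$, where $k\in\mathbb Z$. Then $\cP_W=\cP(\cB_k,\beta_W)$ if $x\le k$, and $\cP_W=\cP(\cB_k[1],\beta_W)$ if $x\ge k$. The first case applies to $k=\lceil b\rceil$ and the second to $k=\lfloor a\rfloor$.
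\item $\Ext^2(X,Y)=0$ for all $X,Y\in\cP_W$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For $s<s'$, the objects of $\cA_{s'}\cap\cA_s[1]$ are the $F[1]$ with $F$ torsion-free and all slopes in $(s,s']$. Apply Lemmas \ref{lem:bog} and \ref{lem:tilt}.

2. Choose $(s,t)\in W$ in the region. For $K\in\cB_k$, the sheaf $H^{-1}(K)$ embeds in a sum of copies of $\cO(k-1)$, and $H^1(K)$ is a quotient of a sum of copies of $\cO(k+1)$. Therefore $\cB_k\subset\langle\cA_s,\cA_s[-1]\rangle$, or equivalently $\cA_s\subset\langle\cB_k[1],\cB_k\rangle$.

Let $W'$ be the semicircle through $(s,t)$ with center $k$. Its radius is less than $1$. So $\beta_{W'}$ is positive on $\cO(k-1)[2]$, $\cO(k)[1]$ and $\cO(k+1)$, hence on every non-zero object of $\cB_k[1]$. By \eqref{eq:cross}, $\beta_W=\beta_{W'}+(k-x)\rho_s$. If $x\le k$, this is positive on the non-zero objects of $\cA_s\cap\cB_k[1]$. If $x\ge k$, it is positive on those of $\cB_k[1]\cap\cA_s[1]$. Apply Lemma \ref{lem:tilt} to $(\cA_s,\cB_k)$ or to $(\cB_k[1],\cA_s)$, respectively.

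3. We must show that $\Hom(Y,X(-3))=0$. We have $X(-3)\in\cP_{W-3}$, where $W-3$ is the translate of $W$. For small $\epsilon>0$, the semicircle $W'$ with endpoints $a-3+\epsilon$ and $b-\epsilon$ crosses both $W-3$ and $W$, say at abscissae $s'$ and $s$. By \eqref{eq:cross},
\[
\beta_{W'}=\beta_{W-3}-\tfrac32\rho_{s'}=\beta_W+\tfrac32\rho_s .
\]
The first expression gives $X(-3)\in\cN(\cA_{s'},\beta_{W'})=\cN(\cA_s,\beta_{W'})$. The second, with Lemma \ref{lem:bog}, shows that $\beta_{W'}>0$ on every non-zero quotient of $Y$ in $\cA_s$. A morphism $Y\to X(-3)$ factors through $H^0_{\cA_s}(X(-3))$. Its image there has $\beta_{W'}\le0$, and so is zero.
\end{proof}

\subsection{The walls for $v$}

The potential walls in the second quadrant are the semicircles $W_x$ with center $x<-\sqrt{2n}$ and $ab=2n$. Each point of the quadrant lies on exactly one of them. Their linear forms are
\[
\beta_x=d-xc+nr,
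\]
and $\beta_x(v)=0$. Let $\fM_x$ be the stack of objects of class $v$ in $\cP_{W_x}$, and put $\fM_x=\emptyset$ for $x\ge-\sqrt{2n}$. Call $x$ \emph{critical} if $\fM_x$ contains a strictly semistable object. The semicircle $W_x$ is an \emph{actual wall} if some such object is stable at points arbitrarily close to $W_x$.

Take $k=\lceil b\rceil$. By Proposition \ref{prop:P}, for all $y$ near $x$ we have $\fM_y=[R_y/G]$, where $R_y$ is the open set of $\beta_y$-semistable points in the scheme $R$ of complexes of class $v$ in $\cB_k$. Only finitely many $k$ occur, and for each of them finitely many classes of subcomplexes. A proper non-zero subcomplex $A$ with $\beta_x(A)=0$ has $c(A)\neq0$, since otherwise its class would be the integer multiple $r(A)v$ of $v$.

It follows that the critical values are rational and finite in number, that $\fM_x$ is constant between them, and that $\fM_{x\pm\epsilon}$ is open in $\fM_x$ for small $\epsilon$.

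\begin{lemma}\label{lem:ends}
If $b>-1$, then $\fM_x=M$ and all its objects are stable. If $b-a<1$, then $\fM_x=\emptyset$.
\end{lemma}

\begin{proof}
Let $b>-1$, so that $a<-2$. We work in $\cA_{-1}$, where $\rho=c+r$ is integral and $\rho(v)=1$. A non-zero subobject of $F\in M$ is a sheaf of positive rank, so it has $\rho=1$. If it is proper, the quotient has $\rho=0$ and hence $\beta_x>0$. Thus $F$ is stable.

Conversely, let $F\in\fM_x$. By Proposition \ref{prop:P}(1) the slopes of $H^{-1}(F)$ are at most $a$, so a non-zero $H^{-1}(F)$ would contribute more than $1$ to $\rho(F)$. Thus $F$ is a sheaf. A non-zero torsion subsheaf would have $\rho\ge1$ by semistability and Lemma \ref{lem:bog}. This is impossible, since the torsion-free quotient also has $\rho\ge1$. The scheme structures agree because \cite{NS} constructs $M$ from these same complexes in $\cB_0$.

Now let $b-a<1$, and put $k=\lceil a\rceil<0$. Then $k-1<a<b<k+1$, so $\beta_x(\cO(k\pm1))>0$. Write $v=\sum_{i=-1}^1 m_i\ch\cO(k+i)$; then $m_1-m_{-1}=-k>0$. An object of class $v$ in $\cB_k$ has $m_{-1}<m_1\le0$, so it has the destabilizing quotient $\cO(k-1)[1]$. One in $\cB_k[1]$ has $m_1>m_{-1}\ge0$, so it has the destabilizing subobject $\cO(k+1)$. Proposition \ref{prop:P}(2) finishes the proof.
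\end{proof}

The single heart $\cA_{-\sqrt{2n}}$ computes every $\cP_{W_x}$, and the inequalities $\beta_x(A)\le0$ are affine in $x$. So for each $F\in M$ there is a number $x_F<-\sqrt{2n}$ such that $F$ is stable for $x<x_F$, strictly semistable at $x_F$, and unstable for $x>x_F$. In particular $W_{x_F}$ is an actual wall.

\section{Wall Crossing via Hartogs' Theorem}

\subsection{The stacks of semistable objects}

\begin{lemma}\label{lem:euler}
If $A,B\in\cP_{W_x}$ satisfy $\ch A+\ch B=v$ and $c(A)>0$, then $\chi(A,B)\le-2$.
\end{lemma}

\begin{proof}
Both objects satisfy $d=xc-nr$. Substitute this into \eqref{eq:RR}, and use $r_A+r_B=1$, $c_B=-c_A$, $a+b=2x$ and $ab=2n$. The result is
\[
\chi(A,B)=r_Ar_B-\tfrac32c_A-\tfrac12\big(\rho_a(A)\rho_b(B)+\rho_b(A)\rho_a(B)\big).
\]
Two integers with sum $1$ have non-positive product. The objects $A$ and $B$ lie in $\cA_s$ for all $s\in(a,b)$, so $\rho_a$ and $\rho_b$ are non-negative on them. Hence the integer $\chi(A,B)$ is at most $-\frac32$.
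\end{proof}

\begin{proposition}\label{prop:codim}
Every $\fM_x$ is smooth, and $\fM_x\setminus M$ has codimension at least two in $\fM_x$.
\end{proposition}

\begin{proof}
The scheme $R$ is defined by the equation $\partial^2=0$ on the differential $\partial$ of the complex. The derivative of this equation at $F$ is the map $\Hom^1(F,F)\to\Hom^2(F,F)$. On $R_x$ it is surjective by Proposition \ref{prop:P}(3). So $R_x$ is smooth, of dimension $\dim\Hom^1(F,F)-\dim\Hom^2(F,F)$.

A complex $F\in R_x\setminus R_{x-\epsilon}$ has a subcomplex $A$ with $\beta_x(A)=0$ and $c(A)>0$. Both $A$ and $B=F/A$ lie in $\cP_{W_x}$. Fix the subspaces $V_i'\subset V_i$ underlying $A$, and let $Y\subset R_x$ be the scheme of differentials preserving them. The preceding argument applies to $Y$, with $\Hom^\bullet(F,F)$ replaced by the kernel of its surjection onto $\Hom^\bullet(A,B)$. Indeed, this kernel is filtered by $\Hom^\bullet(A,A)$, $\Hom^\bullet(B,A)$ and $\Hom^\bullet(B,B)$, so it has no $H^2$. Thus
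\[
\dim R_x-\dim Y=\dim\Hom^1(A,B)-\dim\Hom^2(A,B).
\]
The choice of the $V_i'$ has $\dim\Hom^0(A,B)$ parameters. So $G\cdot Y$ has codimension at least $-\chi(A,B)\ge2$. Finitely many classes of $A$ occur, and therefore $\fM_x\setminus\fM_{x-\epsilon}$ has codimension at least two.

The proposition holds for $x\ll0$. It passes from $x-\epsilon$ to $x$ by what we have just shown, and from $x$ to $x+\epsilon$ because $\fM_{x+\epsilon}$ is open in $\fM_x$.
\end{proof}

\begin{corollary}\label{cor:irred}
For every $x$, the moduli space of stable objects in $\fM_x$ is empty, or is smooth, irreducible and birational to $M$.
\end{corollary}

\begin{proof}
The open substack $\fM_x\cap M$ is dense in $\fM_x$, and $M$ is irreducible. The stable locus of $R_x$ is a principal $G/\mathbb C^\times$-bundle over the moduli space, which is therefore smooth.
\end{proof}

\subsection{Line bundles and their base loci}

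Let $\theta$ be an integral linear form with $\theta(v)=0$. Write $\theta(X)=\sum_{j=0}^2\theta_j\chi(X(j))$, and for a family $\mathcal F$ of objects of class $v$ put
\[
\lambda(\theta)=\bigotimes_j\det R\Gamma(\mathcal F(j))^{-\theta_j}.
\]
This defines a line bundle on all the stacks $\fM_x$ at once. On $[R/G]$ it equals $\bigotimes_i(\det V_i)^{-\theta(\cO(k+i)[-i])}$, so its sections are semi-invariant functions.

Put $\delta=\Delta/2$. On $\Hilb^n\PP$ the tautological bundle $\cO(j)^{[n]}$ has first Chern class $jH-\delta$, and this is the class of $\det R\Gamma(\mathcal F(j))^{-1}$. Moreover $\chi(X(j))=d+(j+\frac32)c+\binom{j+2}2r$. For rational $x$ we obtain
\begin{equation}\label{eq:class}
\lambda(c)=H,\qquad \lambda(\beta_x)=D_x:=\big(-x-\tfrac32\big)H-\delta .
\end{equation}
The bundles $\lambda(\theta)$ are defined over the family in (S3), so \eqref{eq:class} holds on every $M$.

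We use King's theorem \cite{Ki} in the following form. A point of $R$ is $\theta$-semistable if and only if some section of a positive power of $\lambda(\theta)$ over $[R/G]$ does not vanish at it. The Proj of the ring of these sections is the projective moduli space of $\theta$-semistable complexes. We denote it by $M_x$ when $\theta$ is a positive multiple of $\beta_x$. As for any finitely generated graded ring, every section of $\lambda(\theta)$ over the semistable locus has a power which extends to $[R/G]$.

Write $\Bs(D)$ for the stable base locus of a rational class $D$ on $M$; it is all of $M$ if no multiple of $D$ is effective. A \emph{stable base locus wall} is a ray near which $\Bs$ is not constant.

\begin{theorem}\label{thm:base}
For rational $x$ we have $\Bs(D_x)=\{F\in M\mid x_F<x\}$. If $\fM_x\ne\emptyset$, then the Proj of the section ring of $D_x$ is $M_x$.
\end{theorem}

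\begin{proof}
Let $L=\lambda(l\beta_x)$, with $l>0$ and $l\beta_x$ integral. The stack $\mathfrak U=\bigcup_y\fM_y$ is smooth and irreducible. By Proposition \ref{prop:codim} and Hartogs' theorem, every section $u$ of $L$ over $M$ extends to $\mathfrak U$.

Suppose that $y=x_F<x$. As a point of $R_y$, the complex $F$ has a subcomplex $A$ with $\beta_y(A)=0$ and $c(A)<0$. Thus $\beta_x(A)>0$. Let $\tau\in\mathbb C^\times$ act by $\tau$ on the spaces underlying $A$, and trivially on complements to them. As $\tau\to0$, the point $\tau\cdot F$ tends to $A\oplus F/A\in R_y$, where $u$ is regular. But $u(\tau\cdot F)=\tau^{-l\beta_x(A)}u(F)$. Hence $u(F)=0$, and $F\in\Bs(D_x)$.

Now assume $\fM_x\neq\emptyset$. We claim that every section $u$ of $L$ over $\fM_x$, viewed as a rational section on $\mathfrak U$, is regular on $M$. Since $\fM_{y-\epsilon}\subset\fM_y$, it suffices to pass from $\fM_{y+\epsilon}$ to $\fM_y$ at each critical $y<x$. Given $F\in R_y$, choose a semi-invariant $w$ on $R$, of weight $l'\beta_y$ with $l'>0$, such that $w(F)\neq0$. The weight of $uw^j$ is $l\beta_x+jl'\beta_y$. For $j\gg0$ this is a positive multiple of $\beta_{y+\epsilon}$ with $\epsilon>0$ small. So a power of $uw^j$ extends from $R_{y+\epsilon}$ to $R$. Then a power of $u$ is regular at $F$, and so is $u$, since $R_y$ is smooth. This proves the claim.

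Thus $H^0(M,L)=H^0(\fM_x,L)$. By King's theorem the Proj is $M_x$, and no $F$ with $x_F\ge x$ lies in $\Bs(D_x)$.
\end{proof}

\section{Restriction to the Elliptic Curve}\label{sec:elliptic}

\subsection{Walls on the second quadrant}

Let $M^\circ\subset M$ be the open set of sheaves whose restriction to $E$ is a line bundle. We will show that every critical value is $x_F$ for some $F\in M^\circ$.

\begin{lemma}\label{lem:sheaf}
Let $K$ be a Kronecker complex such that $K|_E$ is a line bundle. If $K\in\cP_W$ for some $W$, or if $\sigma$ has infinite order, then $K$ is a torsion-free sheaf.
\end{lemma}

\begin{proof}
The triangle in (S2) gives exact sequences
\[
0\to i^*H^j(K)\to H^j(K|_E)\to L_1i^*H^{j+1}(K)\to0.
\]
So $i^*H^{\pm1}(K)=0$, $L_1i^*H^0(K)=0$, and $i^*H^0(K)$ embeds in a line bundle. Let $T$ be the torsion of $H^0(K)$. The functor $L_1i^*$ is left exact and vanishes on torsion-free sheaves. Hence $T|_E=i^*T$ is a rank zero subsheaf of $i^*H^0(K)$, and it vanishes.

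By (S2), the sheaves $H^{\pm1}(K)$ and $T$ have $r=c=0$, and they are zero if $\sigma$ has infinite order. If $K\in\cP_W$, then $H^1(K)=0$, and $H^{-1}(K)=0$ because it is torsion-free. Finally, a non-zero $T$ would be a subobject with $\beta_W>0$.
\end{proof}

Recall that a complex on a curve of genus one is the direct sum of its shifted cohomology sheaves, and that each of these is the direct sum of its torsion and its Harder--Narasimhan factors. We call the resulting summands the \emph{pieces} of the complex.

\begin{lemma}\label{lem:restrict}
Let $U$ be a component of the variety of stable Kronecker complexes of a fixed class $(r,c,d)$ in $\cP_W\subset\cB_{\lceil b\rceil}$.
\begin{enumerate}
\item Let $Y\subset U$ be an irreducible subvariety, let $X\in Y$ be general, and let $P_i$ be the pieces of $X|_E$. Then $\operatorname{codim}Y\ge\sum_{i\ne j}\dim\Ext^1_E(P_i,P_j)$.
\item Let $X\in U$ be general. If $r>0$, then $X|_E$ is a semistable bundle of slope $\ge3b$. If $r<0$, then $X|_E[-1]$ is a semistable bundle of slope $\le3a$. If $r=0$, then $X|_E$ is the structure sheaf of a reduced divisor avoiding any given finite set.
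\end{enumerate}
\end{lemma}

\begin{proof}
As in Proposition \ref{prop:codim}, $U$ is smooth, and $T_XU$ surjects onto $\Ext^1(X,X)$. By (S1) and (S2), for any $X,X'\in\cD$ there are exact sequences
\begin{equation}\label{eq:res}
\Ext^i(X,X')\to\Ext^i_E(X|_E,X'|_E)\to\Ext^{1-i}(X',X)^*.
\end{equation}
Take $X'=X$. Then $\Ext^i_E(X|_E,X|_E)$ vanishes for $i\ge2$, and by duality on $E$ also for $i<0$. For $i=1$, the image of $T_XU$ has codimension at most one. The determinant of $X|_E$ is constant on $U$, so this image lies in the kernel of the trace to $H^1(\cO_E)$. The trace is non-zero, because it is dual to the identity and $(r,c)\neq(0,0)$ by Lemma \ref{lem:bog}. Therefore
\begin{equation}\label{eq:KS}
T_XU\text{ surjects onto the traceless part of }\Ext^1_E(X|_E,X|_E).
\end{equation}

1. The decomposition into pieces over the function field of $Y$ spreads out over an open subset of $Y$. There, $T_XY$ maps into $\bigoplus_i\Ext^1_E(P_i,P_i)$. By \eqref{eq:KS}, the normal space to $Y$ surjects onto the sum of the off-diagonal blocks.

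2. Part 1 with $Y=U$ gives $\Ext^1_E(P_i,P_j)=0$ for all $i\ne j$. By duality $\Hom_E(P_i,P_j)=0$ as well, and the other Ext groups vanish by the first paragraph. So $\chi(P_i,P_j)=0$, which means that all the pieces have the same slope $3c/r\in\mathbb Q\cup\{\infty\}$. Since $\rho_a(X),\rho_b(X)\ge0$, this slope is $\ge3b$ if $r\ge0$, and $\le3a$ if $r<0$.

By Proposition \ref{prop:P}(2), $X$ lies in both $\cB_{\lceil b\rceil}$ and $\cB_{\lfloor a\rfloor}[1]$. So $X|_E$ has cohomology only in degrees $-1$ and $0$. Its $H^{-1}$ embeds in a sum of line bundles of degree $3(\lceil b\rceil-1)<3b$. Its $H^0$ is a quotient of a sum of line bundles of degree $3(\lfloor a\rfloor+1)>3a$. Hence $H^{-1}=0$ if $r\ge0$, and $H^0=0$ if $r<0$.

If $r=0$, then by \eqref{eq:KS} the family contains all small deformations, with fixed determinant, of the torsion sheaf $X|_E$. Write this sheaf as a sum of structure sheaves of divisors. We can move these divisors so that their sum becomes a general member of its linear system. That system has degree $3c\ge3$, so it has no base points.
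\end{proof}

\begin{proposition}\label{prop:actual}
Every critical value $x$ equals $x_F$ for some $F\in M^\circ$.
\end{proposition}

\begin{proof}
Take the stable factors of a strictly semistable object of $\fM_x$, and replace each of them in turn by a general deformation. Let $A$ be the direct sum of those of positive rank, and $B$ the direct sum of the others. There are at least two factors and their ranks add up to $1$, so $A$ and $B$ are non-zero. They have no common factor, so $\Hom(A,B)=0$.

By Lemma \ref{lem:restrict}, $A|_E$ is a bundle with slopes $\ge3b$, and $B|_E=Q[1]\oplus\cO_Z$. Here $Z$ is a reduced divisor and $Q$ is a bundle of rank $r(A)-1$ with slopes $\le3a$. By \eqref{eq:res}, restriction is a surjection
\[
\Ext^1(B,A)\to\Hom_E(Q,A|_E)\oplus\Ext^1_E(\cO_Z,A|_E).
\]
By Lemma \ref{lem:ends} the slopes of $Q^\vee\otimes A|_E$ are at least $3(b-a)\ge3$, so this bundle is globally generated. In each fibre the non-injective maps have codimension two. Hence a general map $Q\to A|_E$ is injective on every fibre, and its cokernel is a line bundle $L$. Since $\Ext^2$ vanishes for sheaves on a curve, the class of $0\to L\to L(Z)\to\cO_Z\to0$ lifts to $\Ext^1_E(\cO_Z,A|_E)$.

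Lifting this pair to $\Ext^1(B,A)$ gives a strictly semistable $F\in\fM_x$ with $F|_E\cong L(Z)$. By Lemma \ref{lem:sheaf} we have $F\in M^\circ$, and so $x_F=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Each $W_{x_F}$ is an actual wall, and the center of an actual wall is critical. By Proposition \ref{prop:actual}, the numbers $x_F$, the centers of the actual walls and the critical values therefore form the same finite set. By Theorem \ref{thm:base} these are exactly the values at which $\Bs(D_x)$ changes, and $\Bs(D_x)=M$ exactly when $x$ exceeds the largest of them. Putting $x=-m-\frac32$ in \eqref{eq:class} gives $D_x=mH-\frac\Delta2$.
\end{proof}

\subsection{The vertical wall and the first quadrant}

Exchanging $z_1$ and $z_2$ defines an anti-automorphism of $S$. Apply it to the entries of the two matrices of a Kronecker complex, and transpose them. This gives an exact duality $K\mapsto K^\vee$ between $\cB_k$ and $\cB_{-k}$. It replaces $V_i$ by $V_{-i}^*$ and $(r,c,d)$ by $(r,-c,d)$, so that
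\begin{equation}\label{eq:dual}
\beta_x(K^\vee)=\beta_{-x}(K).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In the second quadrant, use Corollary \ref{cor:irred}. Off the actual walls $x$ is not critical, so the moduli space is the projective variety $M_x$.

In the first quadrant the class is $-v$, and the potential walls are the mirror images $W_{-x}$. By \eqref{eq:dual} and the two cases of Proposition \ref{prop:P}(2), the functor $K\mapsto K^\vee[1]$ identifies the (semi)stable objects on $W_x$ with those on $W_{-x}$. So the moduli spaces are isomorphic, and the actual walls are mirror images.
\end{proof}

\begin{lemma}\label{lem:boundary}
The complement $\partial M=M\setminus M^\circ$ is an irreducible divisor whose class is a positive multiple of $H$.
\end{lemma}

\begin{proof}
The sheaves $F|_E$, for $F\in M$, have rank one, degree zero and a fixed determinant. Choose $\xi\in\operatorname{Pic}^0E$ which is not inverse to this determinant. Then $R\Gamma(E,F|_E\otimes\xi)=0$ exactly when $F\in M^\circ$, and $M^\circ\ne\emptyset$ by Lemma \ref{lem:restrict}. So $\partial M$ is the support of a determinantal divisor, whose class is $\lambda(3c)=3H$.

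Let $F\in\partial M$. Then $F|_E$ has torsion at some point $p$, so $\Ext^1(F,\cO_p)\neq0$. Serre duality gives a non-split extension $0\to F\to F'\to\cO_q\to0$ for some $q\in E$. As $\cO_q$ is simple, $F'$ is torsion-free, so $F'\in M'=\Hilb^{n-1}S$. Thus $\partial M$ lies in the image of the scheme $I$ of pairs $(F',\,F'|_E\twoheadrightarrow\cO_q)$, which is the projectivization of the restricted universal sheaf on $M'\times E$.

Over $M'^\circ$ the scheme $I$ is $M'^\circ\times E$, which is irreducible of dimension $2n-1$. The locus in $M'$ where $F'|_E$ has torsion of length $e\ge1$ has codimension at least $e$, by Lemma \ref{lem:restrict}(1). The fibres of $I$ over it have dimension at most $e$. So the rest of $I$ has dimension at most $2n-2$, and the divisor $\partial M$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{The involution.} Regard the sheaves in $M$ as complexes in $\cB_0$. A complex of class $v$ restricts to a line bundle exactly when its first matrix is injective and its second is surjective at every point of $E$. The curve $E$ is symmetric in $z_1,z_2$, so duality preserves this condition. By Lemma \ref{lem:sheaf}, duality is therefore an involution $\iota$ of $M^\circ$.

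Every $F\in M$ is $\beta_x$-stable for all $x\ll0$, hence semistable for the form $c$. If $F\in M^\circ$, then $F^\vee$ is $\beta_x$-stable as well. By \eqref{eq:dual}, a proper non-zero subcomplex $A\subset F$ then has $\beta_x(A)<0<\beta_{-x}(A)$, and so $c(A)<0$. Thus the points of $M^\circ$ are $c$-stable.

Let $N$ be the normalization of the image of $M$ in King's moduli space for $c$. The morphism $\pi\colon M\to N$ is birational, its exceptional locus $\Exc$ is disjoint from $M^\circ$, and $H$ is the pull-back of an ample class. Duality preserves $\lambda(c)$, so $\iota$ extends to an automorphism of $N$ fixing this class.

By Lemma \ref{lem:boundary} we have $H^{2n-1}\cdot\partial M>0$. So $\partial M$ is not contracted, and $\Exc$ has codimension at least two. By purity of the exceptional locus, $\pi$ is an isomorphism exactly over the smooth locus of $N$, which $\iota$ preserves. Hence $\iota$ is an automorphism of $M\setminus\Exc$, and $\iota^*H=H$.

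\emph{The action on $\delta$.} On $M^\circ$, replacing $V_i$ by $V_{-i}^*$ inverts the class $\lambda(d+nr)=-\frac32H-\delta$. By Lemma \ref{lem:boundary}, $\iota^*\delta=-\delta+eH$ for some $e\in\mathbb Q$. Now $H^{2n-1}\cdot\delta=0$, as one sees on $\Hilb^n\PP$. Also $H^{2n-1}\cdot\iota^*\delta=H^{2n-1}\cdot\delta$, because a general complete intersection curve in $N$ avoids the singular locus. So $e=0$.

\emph{The locus $\Exc$ is not empty.} Otherwise $\iota$ would be an automorphism of $M$, which would force $H^{2n-3}\cdot\Delta^3=0$. We compute this number on $\Hilb^n\PP$. Take $2n-3$ general members of a very ample multiple of $H$ on the symmetric product. They cut the diagonal in a complete curve $\Gamma$ of cycles with one double point and no other collisions. The double point gives a non-constant map $\Gamma\to\PP$. Over $\Gamma$, the divisor $\Delta$ is the ruled surface of lines in $T_{\PP}|_\Gamma$, and $\cO(\Delta)$ restricts to $\cO(-2)$. So $H^{2n-3}\cdot\Delta^3$ is a positive multiple of $-\deg T_{\PP}|_\Gamma$, which is not zero.

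\emph{The walls.} The locus $\Exc$ is covered by curves $C$ with $H\cdot C=0$. They have $\delta\cdot C<0$, since $D_x$ is ample for $x\ll0$. Hence $\Exc\subset\Bs(mH+\delta)$ for all rational $m$. Sections over $M$ and over $M\setminus\Exc$ are the same, so Theorem \ref{thm:base} gives
\[
\Bs(mH+\delta)=\Exc\ \cup\ \iota\big\{F\in M\setminus\Exc\ \big|\ x_F<-m-\tfrac32\big\}.
\]
By Proposition \ref{prop:actual} this set changes exactly when $-m-\frac32$ is critical, that is, when $m+\frac32$ is the center of an actual wall in the first quadrant. It becomes $M$ exactly beyond the innermost such wall. Finally, the ray of $H$ is a wall, since the base locus is empty on one side of it and contains $\Exc$ on the other. With Theorem \ref{thm:B}, this accounts for all the walls.
\end{proof}

\begin{remark}\label{rem:vertical}
The argument in \cite{LZ1} that the vertical wall contracts no curve rests on the fact that the groups $\Ext^1$ between the stable factors have dimension at most one. This does not make the S-equivalence classes finite. Three factors joined pairwise by such groups give three extension parameters, and rescaling the factors removes only two of them.
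\end{remark}

\section{An Example}

Let $n=2$. By Lemma \ref{lem:ends}, every $F\in M$ is stable for $x<-\frac52$, hence semistable at $x=-\frac52$. There $b=-1$, and $F$ is a complex
\[
\cO(-2)^{\oplus2}\to\cO(-1)^{\oplus4}\to\cO
\]
in $\cB_{-1}$. Four linear forms are dependent, so $\cO(-1)$ is a subcomplex. Since $\beta_x(\cO(-1))=x+\frac52$, we get $x_F=-\frac52$ for all $F$. So there is one actual wall in each quadrant. If $\sigma$ has infinite order, the effective cone of $\Hilb^2S$ is spanned by $H-\frac\Delta2$ and $H+\frac\Delta2$. The ray of $H$ divides it into two chambers, which $\iota$ exchanges.

\end{document}
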